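\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OX}{\mathcal{O}_X}
\newcommand{\Ok}{\mathcal{O}_k}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ang}[1]{\langle #1\rangle}

\DeclareMathOperator{\Spa}{Spa}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarkn}{Remark}

\begin{document}

\title{Uniform affinoids which are stably uniform off a curve are sheafy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buzzard and Verberkmoes proved that a Tate affinoid is sheafy if all its
rational subsets are uniform. We show that for a uniform affinoid this need
only be checked locally on the Berkovich spectrum, and need not be checked at
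all along a curve. More generally one may omit a Zariski closed subset of
dimension~$d$, provided that the rational subsets cut out by $d-1$ inequalities
are uniform. Examples show that $d-1$ is optimal for every~$d$, and that
locality on the adic spectrum does not suffice.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,R^+)$ be a complete Tate affinoid ring, and let $\OX$ be the structure
presheaf on $X=\Spa(R,R^+)$. One calls $R$ uniform if its power-bounded
elements form a bounded set, and stably uniform if $\OX(U)$ is uniform for each
rational subset~$U$. Buzzard and Verberkmoes (Theorem~7 of~\cite{bv}), and
independently Mihara~\cite{mihara}, proved that stable uniformity makes $\OX$ a
sheaf, and that uniformity alone does not. Kedlaya~\cite{kedlaya} extended
their theorem to analytic Huber rings, and Hansen and Kedlaya~\cite{hk} found
large classes of rings to which it applies. Its hypothesis is hard to verify,
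since it involves every rational subset, however large and however complicated.
It is also stronger than necessary: Birkbeck and Torzewski~\cite{bt} have
recently constructed two uniform sheafy rings which are not stably uniform.

In this paper we weaken the hypothesis. Say that a rational subset has depth at
most~$m$ if it is an intersection of $m$ sets $\{|f|\leq|g|\}$ with $fR+gR=R$.
Every rational subset has finite depth, and $X$ has depth~$0$. Let $Y$ be a
Zariski closed (or, more generally, convex) subset of the Berkovich spectrum,
of dimension at most $d$, where $d\geq1$. Our main result,
Theorem~\ref{main}, says that \emph{$\OX$ is a sheaf provided that the rational
subsets of depth at most $d-1$ are uniform, and that the closure in~$X$ of each
Berkovich point outside~$Y$ lies in some stably uniform, or merely sheafy,
rational subset}. No Noetherian hypothesis is made.

The case $d=1$, $Y=\emptyset$ already contains the theorem of Buzzard and
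Verberkmoes, and shows that among uniform rings stable uniformity is local on
the Berkovich spectrum. Taking $Y$ to be the whole spectrum, we find that every
uniform affinoid of dimension one is sheafy; this applies to the uniform
completion of any tower of affinoid curves. Taking $Y$ to be a curve inside a
larger space, we reach rings which are not stably uniform, among them the first
example of~\cite{bt}. On the way we prove that if $X$ is sheafy locally on the
Berkovich spectrum, then locally zero elements of~$R$ are the only obstruction
to sheafiness (Theorem~\ref{local}). This leads to a corrected form, valid in
any characteristic, of Conjecture~2.16 of~\cite{scholze:survey}, which was
disproved in~\cite{bv}.

One would like to say simply that a uniform affinoid covered by stably uniform
rational subsets is sheafy. In the last section we show that this is false. We
also show that the bound $d-1$ cannot be lowered for any~$d$, and that $Y$
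cannot be an arbitrary closed set.

\subsection*{Acknowledgements.}

The link between sheafiness and closedness of the ideals defining rational
subsets is taken from Mihara~\cite{mihara}, Kedlaya--Liu~\cite{kl} and
Kedlaya~\cite{kedlaya}; Bambozzi and Kremnizer~\cite{bk} express it through
Koszul complexes. The closest precedent for Theorem~\ref{local} known to us is
Theorem~1.2.22 of~\cite{kedlaya}, which concerns the ring of global sections of
the sheafification of a locally sheafy~$\OX$, but does not say that $R$ maps
onto that ring. We do not use it. The space of sequences in Lemma~\ref{key} is
a device from operator theory~\cite{berberian}.

\section{Definitions}

Throughout, $R$ is a complete Tate ring with a topologically nilpotent unit
$\varpi$, and $X=\Spa(R,R^+)$. Completeness costs nothing, as completing $R$
changes neither $X$ nor~$\OX$. The foundations are in~\cite{huber:valuations}
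and~\cite{huber:generalization}. We call a rational subset $U$ \emph{uniform}
or \emph{stably uniform} if $\OX(U)$ is, and \emph{sheafy} if $\OX|_U$ is a
sheaf of complete topological rings.

A \emph{Banach module} is an $R$-module $M=M_0[1/\varpi]$, where $M_0$ is a
$\varpi$-adically complete, $\varpi$-torsion-free module over a ring of
definition. We put $\|m\|=\inf\{2^{-n}:m\in\varpi^nM_0\}$. Continuous linear
maps are bounded, and continuous linear surjections are open (Lemma~2.4
of~\cite{huber:generalization}). So a continuous linear map $\phi$ is injective
with closed image iff $\|m\|\leq C\|\phi(m)\|$ for a constant~$C$; we then call
it a \emph{strict injection}. We write $M\ang T$ for the power series with
coefficients in $M$ tending to zero, with the supremum norm. This construction
preserves short exact sequences of Banach modules.

For a rational subset $U$, let $\M(U)$ be its set of rank one points,
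normalized by $|\varpi(x)|=1/2$. With the weakest topology making all the
functions $|f|$ continuous, this is the compact Berkovich spectrum of $\OX(U)$.
An element $f\in\OX(U)$ is topologically nilpotent iff $|f|<1$ on $\M(U)$
(Theorem~1.3.1 of~\cite{berkovich}). Hence $U$ is uniform iff the supremum
seminorm on $\M(U)$ defines the topology of~$\OX(U)$. Each point of $X$ lies in
the closure of exactly one $x\in\M(X)$, and a strict inequality
$|f(x)|<|g(x)|$ persists on that closure. A \emph{wide neighbourhood} of
$x\in\M(X)$ is a rational subset containing the closure of $x$ in~$X$.

A subset $Y\subseteq\M(X)$ is \emph{convex} if for each $x\in\M(X)\setminus Y$
there is $h\in R$ with $|h(x)|>1$ and $|h|<1$ on~$Y$. Convex sets are closed.
The zero set of any ideal is convex; this includes $\emptyset$ and~$\M(X)$.

Let $\Lambda=\Z$. If $R$ is a Tate algebra over a complete non-archimedean
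field~$k$, take instead $\Lambda=\Ok$. We write $\dim Y\leq d$ if, for each
$y\in Y$, the residue field of the valuation ring of~$y$ has transcendence
degree at most $d$ over the subfield generated by the image of~$\Lambda$. By
Abhyankar's inequality this holds for the Berkovich spectrum of a classical
$k$-affinoid algebra of dimension at most~$d$ (see \S9.1 of~\cite{berkovich}).

A polynomial is \emph{primitive} if its coefficients generate the unit ideal.
Products of primitive polynomials are primitive.

\begin{lemma}\label{mccoy}
Let $A$ be a complete Tate ring, normed by a ring of definition~$A_0$.
Multiplication by a primitive polynomial $P\in A_0[T]$ is an isometry of
$A\ang T$.
\end{lemma}

\begin{proof}
We need $P$ to be a non-zero-divisor in $(A_0/\varpi)[T]$. By McCoy's theorem,
a polynomial which is a zero-divisor is killed by a non-zero constant, and this
is impossible for a primitive polynomial.
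\end{proof}

Recall that a bounded subring and finitely many power-bounded elements always
lie in a common ring of definition.

A \emph{linear form} over $R$ is a polynomial $\ell=gT-f$ with $fR+gR=R$; it is
\emph{monic} if $g=1$. Put $U_\ell=U\cap\{|f|\leq|g|\}$, and let $M_\ell$ be
the quotient of $M\ang T$ by the closure of $\ell M\ang T$. Then
$\OX(U)_\ell=\OX(U_\ell)$. We say that $\ell$ is \emph{regular on $M$} if it
acts on $M\ang T$ as a strict injection. A sequence $\ell_1,\ldots,\ell_n$ is
regular on $M$ if each $\ell_i$ is regular on $M_{\ell_1\cdots\ell_{i-1}}$. We
use the same terms for forms over any $\OX(U)$. The subsets of \emph{depth at
most $m$} are the sets $X_{\ell_1\cdots\ell_n}$, with $n\leq m$ and the
$\ell_i$ linear forms over~$R$.

For arbitrary $f,g\in R$ the identity
$\varpi^2=(\varpi+fg)(\varpi-fg)+f^2g^2$ shows that $g^2T-(fg+\varpi)$ is a
linear form. On $\{|g|\geq1\}$ we have
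\begin{equation}
g^2T-(fg+\varpi)=g^2\,(T-f/g-\varpi/g^2),\tag{$*$}
\end{equation}
with $\varpi/g^2$ topologically nilpotent. Any rational subset can be written
as
\begin{equation}
\{|g|\geq1\}\cap\{|f_1/g|\leq1,\ldots,|f_n/g|\leq1\},\tag{$**$}
\end{equation}
by multiplying its defining functions by a power of~$\varpi$. So every rational
subset has finite depth.

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item Let $u,v\in\OX(U)$, with $v$ a unit and $|u|\leq1$ on~$U$. Replacing
$\ell(T)$ by $v\ell(T+u)$ affects neither $U_\ell$ nor regularity on $\OX(U)$.
\item The form $T-t$ is regular on $M$ iff it acts as a strict injection on
$M\ang{T,T^{-1}}$, iff $tT-1$ is regular on~$M$.
\item Suppose that all sequences formed from fewer than $n$ of
$\ell_1,\ldots,\ell_n$ are regular on~$M$. Then regularity of the whole
sequence does not depend on its order.
\item Let $0\to M'\to M\to M''\to0$ be an exact sequence of Banach modules, and
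let $\ell$ be regular on~$M$. Then $\ell$ is regular on~$M'$. If it is also
regular on $M''$, then $0\to M'_\ell\to M_\ell\to M''_\ell\to0$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $u$ is power-bounded, $T\mapsto T+u$ is an automorphism of
$\OX(U)\ang T$.

(ii) Multiplication by $T$ is an isometry of $M\ang{T,T^{-1}}$, in which both
$\bigcup_nT^{-n}M\ang T$ and $\bigcup_nT^nM\ang{T^{-1}}$ are dense. Also
$T-t=-T(tT^{-1}-1)$.

(iii) The module $M_{\ell_1\cdots\ell_{n-1}}$ is independent of the order, so
it suffices to interchange the last two forms, and we may assume $n=2$. Both
$\alpha=\ell_1(T_1)$ and $\beta=\ell_2(T_2)$ are strict injections on
$L=M\ang{T_1,T_2}$. Now $\beta$ is a strict injection on
$L/\alpha L=M_{\ell_1}\ang{T_2}$ iff $\alpha L\cap\beta L=\alpha\beta L$ and
$\alpha L+\beta L$ is closed. This condition is symmetric.

(iv) A strict injection restricts to one on a closed submodule which it
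preserves. The rest is the snake lemma.
\end{proof}

The next lemma is essentially known (compare \S1.8 of~\cite{kedlaya}).

\begin{lemma}\label{criterion}
The following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is sheafy,
\item for each rational $U$, every linear form over $\OX(U)$ is regular on
$\OX(U)$,
\item for each rational $U$, every monic linear form over $\OX(U)$ is regular
on $\OX(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i), and cover $U$ by $U_1=\{|f|\leq|g|\}$ and $U_2=\{|g|\leq|f|\}$. On
these sets $gT-f$ is a unit times $T-f/g$ and $(g/f)T-1$ respectively, so it is
regular on both $\OX(U_i)$ by Lemma~\ref{mccoy}. As $\OX(U)$ is a closed
submodule of their sum, (ii) follows. Clearly (ii) implies~(iii).

Assume (iii), and let $t\in A=\OX(U)$. By Lemma~2 and the proof of Theorem~7
of~\cite{bv}, $X$ is sheafy if $A\to A_{T-t}\oplus A_{tT-1}$ is a strict
injection for all such $U$ and~$t$. (That argument gives a sheaf of rings, and
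the open mapping theorem takes care of the topologies.) Suppose that both
images of $a\in A$ have quotient norm less than~$\eta$. Then
$$a=(T-t)p+u=(T-t)T^{-1}q+v$$
with $p,u\in A\ang T$, $q,v\in A\ang{T^{-1}}$ and $\|u\|,\|v\|<\eta$. By
Lemma~\ref{basic}(ii), $\|p\|\leq\|p-T^{-1}q\|\leq C\eta$. Hence
$a=u(0)-tp(0)$ has norm at most a constant times~$\eta$.
\end{proof}

\section{A criterion for $\OX$ to be a sheaf, allowing an exceptional set}

We first record what uniformity is needed for. Part (i) below is due to
Mihara and Kedlaya--Liu (see Lemma~2.8.8 of~\cite{kl}).

\begin{lemma}\label{uniform}
Suppose that $R$ is uniform.
\begin{enumerate}[(i)]
\item Every linear form over $R$ is regular on~$R$.
\item If $h\in R$ and $V=\{|h|\geq1\}$, then an element of $\OX(V)$ which
vanishes at every point of $\M(V)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the supremum norm on~$R$.

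(i) At each $x\in\M(X)$ the Gauss norm is multiplicative, and
$\max(|f(x)|,|g(x)|)$ is bounded away from zero. Take the supremum over~$x$.

(ii) Represent the element by $\sum a_iT^i\in R\ang T$, and put
$s_m=\sum_{i\leq m}a_ih^{m-i}$. Formally $\sum a_iT^i=(1-hT)\sum s_mT^m$, so it
is enough to show that $s_m\to0$. Given $\eta>0$, choose $n$ with
$\|a_i\|<\eta$ for $i>n$, and let $m\geq n$. On $\M(V)$ we have
$s_m=-\sum_{i>m}a_ih^{m-i}$, so $|s_m|<\eta$ there. In particular the compact
set $K=\{|s_n|\geq\eta\}\subseteq\M(X)$ misses $\M(V)$, so $|h|\leq\theta$ on
$K$ for some $\theta<1$. Off $\M(V)$ we have
$|s_m|\leq\max(|h|^{m-n}|s_n|,\eta)$. Therefore
$\|s_m\|\leq\max(\theta^{m-n}\|s_n\|,\eta)$, which is $\eta$ for large~$m$.
\end{proof}

Wide neighbourhoods allow an induction over covers by two sets with a thick
overlap.

\begin{lemma}\label{covers}
Let $\mathcal P$ be a set of rational subsets of $X$ such that
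\begin{enumerate}[(a)]
\item each $x\in\M(X)$ has a wide neighbourhood $W_x$ all of whose rational
subsets are in~$\mathcal P$;
\item a rational subset $U$ is in $\mathcal P$ whenever, for some $f\in R$,
both $U\cap\{|\varpi f|\leq1\}$ and $U\cap\{|f|\geq1\}$ are.
\end{enumerate}
Then every rational subset is in~$\mathcal P$.
\end{lemma}

\begin{proof}
We may assume $X\neq\emptyset$. Let $\sigma$ denote a choice, for each
$f\in R$, of one of the sets $\{|\varpi f|\leq1\}$ and $\{|f|\geq1\}$. For
$S\subseteq R$ let $Z(\sigma,S)$ be the intersection of the sets chosen for
$f\in S$. It suffices to find a finite $S$ such that each $Z(\sigma,S)$ lies in
some~$W_x$. Indeed, all the sets $U\cap Z(\sigma,S)$ are then in $\mathcal P$,
and (b) lets us remove the elements of $S$ one at a time.

If there is no such $S$, Tychonoff's theorem gives a single $\sigma$ such that
no $Z(\sigma,S)$ with $S$ finite lies in any~$W_x$. Any two distinct rank one
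points can be labelled $x,x'$ so that $|f(x)|<1<|\varpi f(x')|$ for some~$f$:
take $f=\varpi^ag^b$, where $g$ separates them. Thus $Z(\sigma,R)$ meets the
closure of at most one rank one point, and so lies in some~$W_x$. By
compactness of the constructible topology the same is true of $Z(\sigma,S)$ for
some finite~$S$, a contradiction.
\end{proof}

\begin{theorem}\label{local}
Suppose that each point of $\M(X)$ has a sheafy wide neighbourhood. Then the
locally zero elements of $R$ form a closed ideal~$N$, and $R/N$ is sheafy. More
precisely, its adic spectrum is $X$ and its structure presheaf is the
sheafification of~$\OX$. In particular $X$ is sheafy iff $N=0$.
\end{theorem}

Here $R/N$ is equipped with the integral closure of the image of~$R^+$.

\begin{proof}
Let $\F$ be the sheafification of the presheaf of rings~$\OX$. A rational $U$
has a finite cover by sheafy rational subsets $U_i$, and $\F(U)$ is a closed
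subring of $\prod\OX(U_i)$. By the open mapping theorem the resulting topology
is independent of the cover, and $\F(U)\to\prod\F(V_j)$ is a strict injection
for every finite cover by rational subsets~$V_j$.

We claim that $\OX(U)\to\F(U)$ is always surjective. By Lemma~\ref{covers} we
may assume this for $U\cap\{|t|\leq1\}$ and $U\cap\{|f|\geq1\}$, where
$t=\varpi f$. Put $A=\OX(U)$ and $B=\F(U)$. We will show that for $b\in B$ and
$m\geq1$ one can write
\begin{equation}
b=a'+t^mb'\qquad\text{and}\qquad f^mb=a''+b'',\tag{$\dagger$}
\end{equation}
where $b',b''\in B$ have norm at most $C\|b\|$ and $a',a''\in A$ have norm at
most $C_m\|b\|$. The constants do not depend on $b$, and $C$ does not depend
on~$m$.

On $\{|t|\leq1\}$, the open mapping theorem gives $b=\sum_{n\geq0}a_nt^n$,
where the $a_n\in A$ tend to zero and are bounded by a constant times~$\|b\|$.
Put $a'=\sum_{n<m}a_nt^n$. The sections
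$$\sum_{n\geq m}a_nt^{n-m}\ \text{ on }\{|t|\leq1\},\qquad
t^{-m}b-\sum_{n<m}a_nt^{n-m}\ \text{ on }\{|t|\geq1\}$$
glue to an element $b'$ with $b=a'+t^mb'$. The bound on $b'$ holds because $t$
is power-bounded on the first set and $t^{-1}$ on the second. Similarly, write
$b=\sum c_nf^{-n}$ on $\{|f|\geq1\}$, and put $a''=\sum_{n\leq m}c_nf^{m-n}$.
Then $b''=f^mb-a''$ involves only non-negative powers of $f$, which bounds it
on $\{|f|\leq1\}$. On $\{|f|\geq1\}$ it equals $\sum_{n>m}c_nf^{m-n}$, which
bounds it there. This proves~$(\dagger)$.

Apply the first formula to $b$ and the second to~$b'$. Since
$t^m=\varpi^mf^m$, we find that $b$ is within $2^{-m}C^2\|b\|$ of the image of
an element of $A$ of norm at most $C_m'\|b\|$. Fix $m$ with $2^{-m}C^2\leq1/2$
and iterate. The resulting series converges in $A$ to a preimage of~$b$, and
the claim follows. In particular $\F(X)=R/N$.

Next, for a linear form $\ell$ over $\OX(U)$, the sequence
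$$0\to\F(U)\ang T\xrightarrow{\ \ell\ }\F(U)\ang T\to\F(U_\ell)\to0$$
is exact. For sheafy $U$ this is Lemma~\ref{criterion}. Left exactness follows
in general, since each term satisfies the sheaf axiom for finite covers of~$U$.
Surjectivity follows from the claim applied to~$U_\ell$. Thus
$\F(U)_\ell=\F(U_\ell)$.

Elements of $N$ vanish at all points, so the adic spectrum of $R/N$ is~$X$. It
has the same rational subsets: lift the defining functions, after including a
large power of $\varpi$ among the numerators. By $(**)$, each rational $U$ is
reached from $X$ by finitely many steps $V\mapsto V_\ell$. So $\F(U)$ is the
rational localization of $R/N$ at~$U$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $(R,R^+)$ be a complete Tate affinoid ring and $X=\Spa(R,R^+)$. Let
$d\geq1$, and let $Y\subseteq\M(X)$ be a convex set with $\dim Y\leq d$.
Suppose that
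\begin{enumerate}[(i)]
\item each point of $\M(X)\setminus Y$ has a sheafy (for instance, stably
uniform) wide neighbourhood;
\item each rational subset of depth at most $d-1$ is uniform.
\end{enumerate}
Then $\OX$ is a sheaf of complete topological rings.
\end{theorem}

For $d=1$, condition (ii) says only that $R$ is uniform. The idea of the proof
is that a failure of regularity produces a non-zero Banach module supported
on~$Y$. Any $d+1$ functions satisfy an approximate algebraic relation on~$Y$,
and Lemma~\ref{mccoy} shows that no such relation can hold on this module.

We assume the hypotheses of the theorem until the end of its proof. Let $H$ be
the set of $h\in R$ with $|h|<1$ on~$Y$. We shall use (i) and (ii) only through
two consequences:
\begin{enumerate}[(A)]
\item every sequence of at most $d$ linear forms over $R$ is regular on~$R$;
\item $\{|h|\geq1\}$ is sheafy for every $h\in H$.
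\end{enumerate}
The first follows from Lemma~\ref{uniform}(i). For the second, note that
$\{|h|\geq1\}$ has no points in $Y$, so Theorem~\ref{local} applies to it, and
it has no non-zero locally zero sections by Lemma~\ref{uniform}(ii).

Call a rational subset $U$ \emph{good} if $hT-1$ is regular on $\OX(U)$ for all
$h\in H$. By (A), $X$ is good. If $U$ is good and $\ell$ is regular on
$\OX(U)$, then $U_\ell$ is good. Indeed $\ell$ is regular on
$\OX(U)_{hT-1}$ by (B) and Lemma~\ref{criterion}, and Lemma~\ref{basic}(iii)
lets us interchange the two forms.

\begin{lemma}\label{key}
Let $U$ be good, let $t\in A=\OX(U)$, and let $P$ be a primitive polynomial
over a bounded subring of~$A$. If $|P(t)|<1$ on $Y\cap U_{T-t}$, then $T-t$ is
regular on~$A$.
\end{lemma}

\begin{proof}
The compact set $\{x\in\M(U_{T-t}):|P(t)(x)|\geq1\}$ misses~$Y$. By convexity
it is covered by sets $\{|h_i|>1\}$ with $h_1,\ldots,h_r\in H$. So $P(t)$ is
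topologically nilpotent in $\OX(W)$, where
$$W=U\cap\{|t|\leq1,\ |h_1|\leq1,\ldots,|h_r|\leq1\}.$$

Norm $A$ by a ring of definition containing the given bounded subring. The
bounded sequences $(p_j)$ in $A\ang T$, modulo null sequences, form a Banach
module with norm $\limsup\|p_j\|$. Let $E$ be the closed submodule killed by
$T-t$. It suffices to prove that $E=0$, since if $T-t$ is not regular there are
$p_j$ of norm~$1$ with $(T-t)p_j\to0$. On $E$ the elements $t$ and $P(t)$ act
as $T$ and $P(T)$, so both are isometries by Lemma~\ref{mccoy}.

We claim that each $h\in H$ acts on $E$ as a power-bounded operator. Let
$(p_j)$ represent an element of~$E$. By (B), $T-t$ is regular on
$A\ang S/(1-hS)$, so $p_j$ tends to zero in $A\ang{T,S}/(1-hS)$. Write
$$p_j=(1-hS)q_j+r_j,\qquad q_j,r_j\in A\ang{T,S},\quad r_j\to0.$$
As $U$ is good, $\|q_j\|\leq C\|p_j-r_j\|$, where $C$ depends only on $A$
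and~$h$. Let $q_{j,n}$ and $r_{j,n}$ be the coefficients of~$S^n$. Comparing
coefficients gives
$$h^np_j=q_{j,n}+\sum_{i\leq n}h^{n-i}r_{j,i}.$$
For fixed $n$ the sum tends to zero as $j\to\infty$. Hence
$\limsup_j\|h^np_j\|\leq C\limsup_j\|p_j\|$, as claimed.

So $t,h_1,\ldots,h_r$ act on $E$ as commuting power-bounded operators, and the
action of $A$ extends to a continuous homomorphism from $\OX(W)$ to the bounded
operators on~$E$. Thus $P(t)$ is a topologically nilpotent isometry of~$E$,
which forces $E=0$.
\end{proof}

\begin{lemma}\label{step}
Let $U$ be good and let $m\geq d$. Let $\mathcal L$ be either the set of all
linear forms over $A=\OX(U)$ or the set of monic ones. Suppose that every
sequence of $m$ members of $\mathcal L$ is regular on~$A$. Then
$\ell_1,\ldots,\ell_m,T-t$ is regular on $A$ for all $\ell_i\in\mathcal L$ and
$t\in A$.
\end{lemma}

\begin{proof}
Write $\ell_i=g_iT-f_i$. Let $W\subseteq U$ be the subset cut out by all $m+1$
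forms, and put $\tau_i=f_i/g_i\in\OX(W)$. Let $y\in Y\cap W$. As $m+1>d$, the
residues of $\tau_1,\ldots,\tau_m,t$ at $y$ satisfy a non-zero polynomial over
the field generated by~$\Lambda$. This is a prime field or the residue field
of~$k$, so after scaling the polynomial lifts to a primitive
$P_y\in\Lambda[T_1,\ldots,T_m,T]$. We have $|P_y(\tau,t)|\leq1$ on $\M(W)$,
with strict inequality near~$y$. By compactness, a product of finitely many
$P_y$ is a primitive polynomial $P$ with $|P(\tau,t)|<1$ on $Y\cap W$.

We now make the substitution familiar from Noether normalization. Choose an
integer $e>\max(1,\deg P)$ and put
$$Q(Z_1,\ldots,Z_m,T)=P(Z_1+T^e,Z_2+T^{e^2},\ldots,Z_m+T^{e^m},T).$$
Distinct monomials of $P$ become monic polynomials in $T$ of distinct degrees.
So $Q$ remains non-zero under every homomorphism from $\Lambda[Z_1,\ldots,Z_m]$
to a field; that is, $Q$ is primitive as a polynomial in $T$ over this ring.

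Put $\ell_i'(T)=\ell_i(T+t^{e^i})\in\mathcal L$. The sequence
$\ell_1',\ldots,\ell_m'$ is regular, so $U'=U_{\ell_1'\cdots\ell_m'}$ is good.
The functions $z_i=f_i/g_i-t^{e^i}$ are power-bounded in $\OX(U')$, and
$Q(z,T)$ is primitive over the bounded subring $\Lambda[z_1,\ldots,z_m]$.
Moreover $U'_{T-t}=W$, and $Q(z,t)=P(\tau,t)$ there. By Lemma~\ref{key}, the
sequence $\ell_1',\ldots,\ell_m',T-t$ is regular on~$A$.

By Lemma~\ref{basic}(iii) we may move $T-t$ to the front. On $U_{T-t}$ we have
$|t|\leq1$, so Lemma~\ref{basic}(i) lets us replace each $\ell_i'$
by~$\ell_i$. Finally we move $T-t$ back to the end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We verify Lemma~\ref{criterion}(iii). Write the rational subset $U$ in the form
$(**)$, and put $V=\{|g|\geq1\}$. By (A), $gT-1$ is regular on $R$, so $V$ is
good.

Let $\ell_1,\ldots,\ell_d$ be linear forms over~$R$. By (A) and
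Lemma~\ref{step} for $X$, the sequence $\ell_1,\ldots,\ell_d,T-g$ is regular
on~$R$. By Lemma~\ref{basic}(ii) and (iii) we may replace $T-g$ by $gT-1$ and
move it to the front. Hence $\ell_1,\ldots,\ell_d$ is regular on~$\OX(V)$.

Since $R[1/g]$ has dense image in $\OX(V)$, any $t\in\OX(V)$ differs from some
$f/g^a$ by a topologically nilpotent element. By $(*)$, with $g^a$ in place
of~$g$, the form $T-t$ is therefore obtained from a linear form over $R$ by the
operation of Lemma~\ref{basic}(i). So every sequence of $d$ monic forms over
$\OX(V)$ is regular on $\OX(V)$. By Lemma~\ref{step} for $V$ and induction on
the length, the same holds for every finite sequence of monic forms.

In particular $T-f_1/g,\ldots,T-f_n/g,T-t$ is regular on $\OX(V)$, so that
$T-t$ is regular on $\OX(U)$, for each $t\in\OX(V)$. As $\OX(V)$ has dense
image in $\OX(U)$, Lemma~\ref{basic}(i) extends this to all $t\in\OX(U)$.
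\end{proof}

\begin{remarkn}
Conditions (A) and (B) are also necessary for sheafiness, by
Lemma~\ref{criterion}. So for any complete Tate ring, uniform or not, and any
convex $Y$ with $\dim Y\leq d$, they characterize it.
\end{remarkn}

Here are the two extreme cases of the theorem.

\begin{corollary}\label{locallystable}
If $R$ is uniform and each point of $\M(X)$ has a stably uniform wide
neighbourhood, then $X$ is sheafy and stably uniform.
\end{corollary}

\begin{proof}
Take $Y=\emptyset$ and $d=1$. Once $X$ is sheafy, each $\OX(U)$ is a closed
subring of a finite product of uniform rings.
\end{proof}

\begin{corollary}\label{curves}
If $\dim\M(X)\leq d$ with $d\geq1$, and the rational subsets of depth at most
$d-1$ are uniform, then $X$ is sheafy. In particular, a uniform Banach
$k$-algebra is sheafy if it receives a map with dense image from a directed
system of classical $k$-affinoid algebras of dimension at most one.
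\end{corollary}

\begin{proof}
Take $Y=\M(X)$. In the last situation the residue field of a rank one valuation
is the directed union of the residue fields of its restrictions, so
$\dim\M(X)\leq1$.
\end{proof}

Corollary~10 of~\cite{bv} says that in characteristic~$p$ a stably uniform
algebra with a perfectoid rational cover is perfectoid. For wide neighbourhoods
we can remove both the restriction on the characteristic and stable uniformity.

\begin{corollary}\label{perfectoid}
Let $R$ be a Banach algebra over a perfectoid field~$k$, and suppose that each
point of $\M(X)$ has a wide neighbourhood $W$ with $\OX(W)$ perfectoid. Then
$R/N$ is perfectoid. If $R$ is uniform, then $R$ is perfectoid.
\end{corollary}

\begin{proof}
We use the tilting equivalence, and the facts that perfectoid algebras are
sheafy and that their rational localizations are perfectoid and commute with
tilting (Theorems~5.2 and~6.3 of~\cite{scholze:perfectoid}). Take
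$\varpi=\pi^\sharp$ with $\pi\in k^\flat$ and $|p|\leq|\varpi|<1$. If $R$ is
uniform then $N=0$. By Theorem~\ref{local} we may replace $R$ by $R/N$, so that
$X$ is sheafy. By Lemma~\ref{covers} it is enough to show that $\OX(U)$ is
perfectoid when the rings of $U_1=U\cap\{|\varpi f|\leq1\}$ and
$U_2=U\cap\{|f|\geq1\}$ are.

Put $U_3=U_1\cap U_2$ and $A_i=\OX(U_i)^\flat$, with the supremum norms. By
Corollary~6.7(i) of~\cite{scholze:perfectoid} there are $f_i\in A_i$, for
$i=1,2$, with $\max(|f_i^\sharp|,|\varpi|)=\max(|f|,|\varpi|)$ on~$U_i$. So
$A_3$ is the localization of $A_1$ at $\{|f_1|\geq1\}$ and of $A_2$ at
$\{|\pi f_2|\leq1\}$, and $|f_2/f_1|=1$ on its spectrum. Expanding $b\in A_3$
in powers of $\pi f_2$ gives $b=a_2+(\pi f_2)^mb'$. Expanding
$(f_2/f_1)^mb'$ in powers of $f_1^{-1}$ gives $f_2^mb'=a_1+b''$. Here
$a_i\in A_i$, $\|a_i\|\leq C_m\|b\|$ and $\|b''\|\leq C\|b\|$, with $C$
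independent of~$m$. Since $b=a_2+\pi^ma_1+\pi^mb''$, iteration shows that the
difference map $A_1\oplus A_2\to A_3$ is surjective.

Its kernel $D$ is a uniform perfect Banach algebra, hence perfectoid. The
cokernel of $A_1^\circ\oplus A_2^\circ\to A_3^\circ$ is killed by a power
of~$\pi$, and so is almost zero because Frobenius is bijective. Thus
$0\to D^\circ\to A_1^\circ\oplus A_2^\circ\to A_3^\circ\to0$ is almost exact,
and remains so modulo~$\pi$. Its untilt has the same reduction and has complete
torsion-free terms, so it too is almost exact. Inverting $\varpi$ identifies
$\OX(U)$ with the untilt of~$D$.
\end{proof}

\section{Counterexamples}

In this section $k$ is a complete non-archimedean field with non-trivial norm,
and $\varpi\in k$. We use ordinary $k$-Banach norms, normalize rank one points
to extend the norm of~$k$, and take $R^+=R^\circ$.

In each example $R$ is a closed subalgebra of a stably uniform Banach
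algebra~$B$, and so is uniform. Write $G=B/R$, a Banach $R$-module. For a
rational subset $U\subseteq X$, let $B_U$ be the ring of sections over its
preimage in $\Spa(B,B^\circ)$.

\begin{lemma}\label{compare}
In each of the following cases $\OX(U)\to B_U$ is an isomorphism, and so $U$ is
stably uniform.
\begin{enumerate}[(i)]
\item $U=\{|h|\geq1\}$, where $h$ acts on $G$ with norm less than~$1$.
\item $U=\{|t_1|\leq1,\,|t_2|\leq1\}$, and the operators $\alpha=T_1-t_1$ and
$\beta=T_2-t_2$ on $L=G\ang{T_1,T_2}$ have these two properties:
$L=\alpha L+\beta L$, and every pair $(g_1,g_2)$ with
$\alpha g_1+\beta g_2=0$ (a cycle) is a limit of pairs $(\beta c,-\alpha c)$
(boundaries).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The form $hT-1$ is bijective on $G\ang T$. Apply Lemma~\ref{basic}(iv).

(ii) The first property gives surjectivity. As $B$ is sheafy, the ideal
$(\alpha,\beta)$ of $B\ang{T_1,T_2}$ is closed, by Lemma~\ref{criterion}. So if
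$a\in R\ang{T_1,T_2}$ maps to zero in $B_U$, then $a=\alpha b_1+\beta b_2$. The
image of $(b_1,b_2)$ in $L^2$ is a cycle. Subtracting $(\beta c,-\alpha c)$ for
a suitable $c\in B\ang{T_1,T_2}$, we can make this image arbitrarily small.
Then the $b_i$ are arbitrarily close to $R\ang{T_1,T_2}$, so $a$ lies in the
closure of the ideal $(\alpha,\beta)$ of that ring.
\end{proof}

Suppose that $R$ contains an ideal $J$ of~$B$. By (i), applied to suitable
$h\in J$, each rank one point outside the zero set of $J$ has a stably uniform
wide neighbourhood. So this zero set is a convex set satisfying
Theorem~\ref{main}(i).

We can prescribe $G$ at will. Let $D$ be the affinoid algebra of a polydisc or
of a product of annuli, and let $G$ be a Banach $D$-module. Choose a surjection
onto $G$ from a completed direct sum $F=\widehat\bigoplus_{i\in I}DZ_i$, with
kernel~$M$. Let $B=D\ang{Z_i:i\in I}$, and let $J$ be the ideal of series with
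no terms of degree less than~$2$. Set
$$R(G)=D\oplus M\oplus J\ \subseteq\ D\oplus F\oplus J=B.$$
The quotient is $G$, on which $R(G)$ acts through its projection to~$D$. As
$M^2\subseteq J$, the zero set of $J$ is the Berkovich spectrum of~$D$. To see
that $B$ is stably uniform, note that by approximation any rational subset can
be defined using finitely many~$Z_i$. Its ring then consists of the convergent
series in the remaining variables over a reduced classical affinoid algebra,
and is uniform.

\subsection{A sheafy affinoid which is not stably uniform.}

The following ring is the finite-jet example of Birkbeck and
Torzewski~\cite{bt}. We include it to show that Theorem~\ref{main} applies to
strictly more rings than Theorem~7 of~\cite{bv}. Let $B=k\ang{x,x^{-1},z}$ and
$R=k\ang x+zk\ang x+z^2B$. The zero set of $J=z^2B$ is a disc, so
Theorem~\ref{main} with $d=1$ shows at once that $R$ is sheafy. On
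$\{|x|\leq|\varpi|\}$ we have $z^2=\varpi^n(x/\varpi)^n\cdot x^{-n}z^2$ for
all~$n$, so $z^2=0$ there. But $z\neq0$ there, as one sees by mapping to
$k\ang{x/\varpi}[z]/(z^2)$. So this subset is not uniform.

\subsection{A uniform, locally stably uniform affinoid which is not sheafy.}

This example shows that the neighbourhoods in Theorems~\ref{local}
and~\ref{main} must be wide. Let $D$ be the algebra of the product of annuli
$\{|\varpi|\leq|x|,|y|\leq|\varpi|^{-1}\}$. Let $G$ be the Banach space with
orthogonal basis $x^ay^b$ ($a,b\in\Z$) and
$$\|x^ay^b\|=\bigl(1+\max(|a|,|b|)\bigr)^{-1},$$
where $|a|$ and $|b|$ are archimedean absolute values. Multiplication by
$x^my^n$ has norm at most $1+\max(|m|,|n|)$ on~$G$, while $x^my^n$ has norm
$|\varpi|^{-|m|-|n|}$ in~$D$. So $G$ is a Banach $D$-module.

\begin{proposition}\label{notlocal}
The ring $R=R(G)$ is uniform, and $X$ is covered by the four stably uniform
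rational subsets $\{|x^{\pm1}|\leq1,\,|y^{\pm1}|\leq1\}$. However $\OX$ is not
a sheaf.
\end{proposition}

\begin{proof}
We check Lemma~\ref{compare}(ii) for the four subsets. By the symmetry of $G$
it suffices to treat $\alpha=T_1-x$ and $\beta=T_2-y$. If $|a|\geq|b|$, then
$$x^ay^b=-\beta\sum_{j\geq0}x^ay^{b-j-1}T_2^j,$$
and the coefficients of this series tend to zero and have norm at most
$\|x^ay^b\|$. If $|b|\geq|a|$ there is a similar formula with~$\alpha$. Summing
over the orthogonal basis of monomials gives $L=\alpha L+\beta L$.

Give $x,T_1$ degree $(1,0)$ and $y,T_2$ degree $(0,1)$. Then $L$ is the
completed orthogonal sum of its homogeneous pieces, and the piece of degree
$(a,b)$ consists of the series
$$\sum_{i,j\geq0}c_{ij}\,x^{a-i}y^{b-j}T_1^iT_2^j\qquad\text{with}\quad
\frac{|c_{ij}|}{1+\max(i,j)}\to0.$$
The operator $\alpha$ sends $(c_{ij})$ to $(c_{i-1,j}-c_{ij})$, where
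$c_{-1,j}=0$. It is a bijection onto the piece of degree $(a+1,b)$, because by
the ultrametric inequality the partial sums $\sum_{i'\leq i}c_{i'j}$ satisfy
the same growth condition. So a homogeneous cycle $(g_1,g_2)$ is a boundary:
choose a homogeneous $c$ with $\alpha c=-g_2$, and note that
$\alpha(g_1-\beta c)=0$. Every cycle is a convergent sum of homogeneous ones,
so the lemma applies.

Thus $\OX(U)=B_U$ for each of the four subsets, and hence for their
intersections. An element $b\in B\setminus R$ therefore gives compatible
sections of $\OX$ on the cover. If they came from $r\in R$, then $b-r$ would be
a locally zero element of the uniform ring~$B$, so $b=r$, a contradiction.
\end{proof}

\subsection{An affinoid which is uniform to any given depth but not sheafy.}
\label{sharp}

Fix $d\geq1$ and a real number $\rho$ with $|\varpi|<\rho<1$. Put $n=d+1$ and
$D=k\ang{x_1,\ldots,x_n}$. Let $G_0$ have orthogonal basis $e_a$
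($a\in\Z_{\geq0}^n$) with $\|e_a\|=\rho^{-(a_1+\cdots+a_n)}$. Make it a Banach
$D$-module by letting $x_i$ lower $a_i$ by one, with $x_ie_a=0$ if $a_i=0$.
Choose exact sequences
$$0\to G_{i+1}\to F_i\to G_i\to0\qquad(0\leq i<d),$$
where each $F_i$ is a completed direct sum of copies of~$D$. Let
$R=R(G_{d-1})=D\oplus G_d\oplus J$.

\begin{proposition}\label{optimal}
Let $Y$ be the zero set of~$J$, a polydisc of dimension $d+1$. Conditions (i)
and (ii) of Theorem~\ref{main} hold, but $X$ is not sheafy.
\end{proposition}

\begin{proof}
We have already checked (i). As $D$ is sheafy, every sequence of linear forms
over $D$ is regular on $D$, and hence on each~$F_i$. We claim that every
sequence of $i$ linear forms over $D$ is regular on~$G_i$. This is empty for
$i=0$. If it holds for $i$, then by Lemma~\ref{basic}(iv) any
$\ell_1,\ldots,\ell_i$ is regular on $G_{i+1}$, and
$(G_{i+1})_{\ell_1\cdots\ell_i}$ is a closed submodule of
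$(F_i)_{\ell_1\cdots\ell_i}$. Any further form is therefore regular on it,
which proves the claim.

So a sequence of at most $d-1$ linear forms over $R$ is regular on both $B$ and
$B/R=G_{d-1}$. If $U$ is the subset it cuts out, then Lemma~\ref{basic}(iv)
shows that $\OX(U)$ is a closed subring of~$B_U$. This proves~(ii).

For a Banach $D$-module $M$, let $H_j(M)$ be the Koszul homology of the
elements $\varpi T_i-x_i$ acting on $M\ang{T_1,\ldots,T_n}$. If the forms
$\varpi T-x_1,\ldots,\varpi T-x_n$ are a regular sequence on~$M$, then each
$\varpi T_i-x_i$ is injective modulo its predecessors, so $H_j(M)=0$ for $j>0$.
This applies to the $F_i$, and the long exact sequences give
$$H_1(G_d)\cong H_2(G_{d-1})\cong\cdots\cong H_n(G_0).$$
The last group is the common kernel of the $\varpi T_i-x_i$, and contains the
non-zero element $\sum_a\varpi^{a_1+\cdots+a_n}e_aT^a$. As $G_d$ is a direct
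summand of the $D$-module $R$, we get $H_1(R)\neq0$. By Lemma~\ref{criterion},
$X$ is not sheafy.
\end{proof}

Thus for an exceptional set of dimension $d+1$, uniformity to depth $d$ is
sufficient and uniformity to depth $d-1$ is not.

\subsection{An exceptional set which is closed but not convex.}

Take $d=1$ in \S\ref{sharp}, and suppose that no $\rho^m$ with $m\geq1$ lies in
$|k^\times|$. Such a $\rho$ exists if, for instance, $k$ is discretely valued.
Let $Y'$ be the closed subset $\{\max(|x_1|,|x_2|)=\rho\}$ of the bidisc~$Y$.

\begin{proposition}
We have $\dim Y'\leq1$, and each point of $\M(X)\setminus Y'$ has a stably
uniform wide neighbourhood, although $X$ is uniform and not sheafy.
\end{proposition}

\begin{proof}
At a point of $Y'$ the value group has rational rank at least one over
$|k^\times|$, so $\dim Y'\leq1$ by Abhyankar's inequality. In view of
Proposition~\ref{optimal}, it remains to treat a point $y\in Y\setminus Y'$.

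If $|x_i(y)|>\rho$ for some $i$, choose positive integers $r,s$ with
$|x_i(y)|^s>|\varpi|^r>\rho^s$. Since $x_i$ has norm $\rho$ on~$G_0$,
Lemma~\ref{compare}(i) applies to $h=\varpi^{-r}x_i^s$.

Otherwise choose $r,s$ with $\max_i|x_i(y)|^s<|\varpi|^r<\rho^s$, and put
$t_i=\varpi^{-r}x_i^s$. On $G_0$, raising $a_i$ by $s$ and multiplying by
$\varpi^r$ gives a right inverse $\sigma_i$ to $t_i$, of norm less than~$1$. So
$\alpha$ has the right inverse $\alpha'=\sigma_1(T_1\sigma_1-1)^{-1}$, and
$\beta$ has the right inverse $\beta'=\sigma_2(T_2\sigma_2-1)^{-1}$, which
commutes with~$\alpha$. Given a cycle $(g_1,g_2)$, subtracting the boundary of
$-\alpha'g_2$ reduces us to the case $g_2=0$. Then $\alpha g_1=0$, and the
cycle is the boundary of $\beta'g_1$. So Lemma~\ref{compare}(ii) applies to the
wide neighbourhood $\{|t_1|\leq1,\,|t_2|\leq1\}$ of~$y$.
\end{proof}

\end{document}
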